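# A SHORT PROOF OF THE COMPLEXITY OF LTL OVER $\omega^k$-SEQUENCES

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Demri and Nowak proved that, for every $k\geq 1$, satisfiability and model-checking for the temporal logic LTL($\omega^k$) are PSPACE-complete when integers are written in unary and EXPSPACE-complete when they are written in binary. We give a short proof by induction on $k$. A model is cut into $\omega$ blocks of length $\omega^{k-1}$. Inside one block, every operator that looks beyond the block can be eliminated by means of a truth constant. Satisfiability then becomes the search for a lasso in the usual LTL tableau, whose edges are now satisfiability questions for LTL($\omega^{k-1}$). The argument needs no translation into ordinal automata, no transfinite induction and no pumping of transfinite runs.

## 1. Introduction

**Zeno behaviors.** A physical system may perform infinitely many actions in finite time and then continue, as a bouncing ball does when it comes to rest and is lifted again. To specify such systems, Demri and Nowak [1] introduced the logics LTL($\omega^k$), whose models have length $\omega^k$ and whose next-time and until operators carry ordinal indices. Their main theorem determines the complexity of satisfiability and model-checking for these logics.

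**Back to $\omega$-sequences.** The work in the known proofs is concentrated at limit positions. One has to say how the formulae true at a limit relate to those true before it, prove these conditions correct, and shorten the transfinite runs that obey them. All of this can be avoided. A model of length $\omega^k$ is an $\omega$-sequence of blocks of length $\omega^{k-1}$, and a jump of length $\omega^{k-1}$ from *any* position of a block lands on the first position of the next block. So a block needs to know only one thing about its future: which subformulae hold at that position.

**Our contribution.** We turn this observation into a complete proof of the main theorem of [1], covering both problems, both encodings, and systems given by succinct automata (Theorems 3–5 of [1]). The core consists of one substitution and two short lemmas. Lemma 2 evaluates a formula inside a single block. Lemma 3 shows that the usual fairness condition of LTL suffices to glue blocks together. The limit positions inside a block are never examined, because the induction hypothesis on $k$ deals with them. Apart from elementary ordinal arithmetic, the only result we import is Savitch's theorem.

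**Related work.** The proof in [1] passes through transfinite Hintikka sequences, ordinal automata, a succinct representation of these automata, a pumping lemma and a dedicated non-emptiness algorithm. The simplest earlier proof known to us is due to Demri and Rabinovich [2] and follows a suggestion of Rabinovich recorded in [1, Sect. 4.5]. It has four steps:

1. the indexed operators are translated into strict Until and Since;
2. the result is translated into a *simple ordinal automaton*, whose limit transitions are proved correct by transfinite induction;
3. every transfinite run is shown to be equivalent to a short one;
4. a polynomial-space non-emptiness test is derived from this property.

Our proof dispenses with the first and third steps. It replaces the second by Lemmas 2 and 3, and the fourth by a search for a cycle in a finite graph. The results of [2] are more general, since they cover past operators and all countable ordinals. Other classes of linear orders are treated in [7, 8]. Marinković et al. [6] obtain a PSPACE bound for a logic that amounts to our basic formulae with $k=2$, by adapting the argument of Sistla and Clarke [12].

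We borrow several ideas. For $k=1$, our graph is the classical LTL tableau [12, 13]. Placing a temporal logic on top of another logic is the temporalization of Finger and Gabbay [4], applied to layered time in [5]. There, outer operators may not occur under inner ones, whereas here they nest freely. The closest work in method is Shapirovsky's [11]. It evaluates modal formulae in one summand of a sum of frames, under a condition describing the other summands, and obtains polynomial-space Turing reductions for sums over orders without infinite ascending chains. Rewriting an LTL formula according to a guessed set of subformulae is also used in [3]. Finally, equivalence (3) below underlies condition (mc6) of [1], and the two routine reductions in our Appendices B and C are streamlined versions of those in [1, Appendix H].

**Plan of the paper.** Sect. 2 defines the logics and simplifies their indices. Sect. 3 contains the main argument, with its proofs. Sect. 4 derives the complexity results and Sect. 5 concludes. Three routine proofs are given in the appendices.

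## 2. Temporal Logics on $\omega^k$-Sequences

*2.1. Ordinals*

We use the following standard facts [9]. Ordinal addition is associative. An ordinal below $\alpha+\beta$ is either below $\alpha$ or equal to $\alpha+\gamma$ for some $\gamma<\beta$. If $\lambda$ is a power of $\omega$ (including $\omega^0=1$), then

$$x+\gamma<\lambda \quad\text{and}\quad x+\lambda=\lambda \qquad\text{for all } x,\gamma<\lambda. \tag{1}$$

Every $\beta\leq\omega^k$ has a Cantor normal form $\omega^k n_k+\cdots+\omega^0n_0$ with integer coefficients. The limit ordinals below $\omega^k$ are exactly the ordinals $x+\omega^i$ with $x<\omega^k$ and $1\leq i<k$.

*2.2. The Logics*

Fix an integer $k\geq 0$ and a countably infinite set AP of atoms. The formulae of LTL($\omega^k$) are given by

$$\phi ::= \top \mid p \mid \neg\phi \mid \phi\wedge\phi \mid \mathtt X^{\alpha}\phi \mid \phi\,\mathtt U^{\beta}\phi \qquad (p\in \mathrm{AP},\ \alpha<\omega^k,\ \beta\leq\omega^k).$$

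Indices are written in Cantor normal form, with coefficients either in unary or in binary. A *model* is a map $\sigma:\omega^k\to 2^{\mathrm{AP}}$. At a position $x<\omega^k$, the Boolean connectives have their usual meaning, and

- $\sigma,x\models p$ iff $p\in\sigma(x)$;
- $\sigma,x\models \mathtt X^\alpha\psi$ iff $\sigma,x+\alpha\models\psi$;
- $\sigma,x\models\psi\,\mathtt U^\beta\chi$ iff for some $\gamma<\beta$, $\chi$ holds at $x+\gamma$ and $\psi$ holds at $x+\gamma'$ for all $\gamma'<\gamma$.

We abbreviate $\top\mathtt U^\beta\psi$ by $\mathtt F^\beta\psi$ and $\neg\mathtt F^\beta\neg\psi$ by $\mathtt G^\beta\psi$. A formula is *satisfiable* if it holds at position $0$ of some model. Our algorithms store formulae with shared subformulae, and $|\phi|$ denotes the number of distinct subformulae of $\phi$.

*2.3. Model-checking*

Ordinal automata appear in this paper only as inputs to the model-checking problem. Such an automaton $\mathcal A$ has a finite set $Q$ of states, a finite alphabet $\Sigma$ whose letters are finite sets of atoms, sets $I,F\subseteq Q$, one-step transitions $\delta\subseteq Q\times\Sigma\times Q$ and limit transitions $E\subseteq 2^Q\times Q$. It *accepts* $\sigma:\omega^k\to\Sigma$ if there is a map $r:\omega^k+1\to Q$ such that

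- $r(0)\in I$ and $r(\omega^k)\in F$;
- $\langle r(x),\sigma(x),r(x+1)\rangle\in\delta$ for all $x<\omega^k$;
- $\langle \mathit{inf}(y,r),r(y)\rangle\in E$ for every limit $y\leq\omega^k$, where $\mathit{inf}(y,r)$ is the set of states occurring cofinally below $y$.

The *model-checking problem* asks, given $\mathcal A$ and $\phi$, whether $\mathcal A$ accepts some $\sigma$ with $\sigma,0\models\phi$.

The set $E$ is either listed explicitly or given in the *succinct* form of [1]. In that form, each state $q$ has a level $l(q)\leq k$ and at most one tuple $\langle P_0,\ldots,P_m,q\rangle$ with $P_i\subseteq Q$. The tuple stands for all pairs $\langle P,q\rangle$ such that $P$ meets every $P_i$ and contains only states of level less than $l(q)$. The further restrictions imposed in [1] matter only for hardness, and we check them in Appendix B.

*2.4. Basic Formulae*

Splitting an interval in two gives, for $\alpha<\omega^k$, the following equivalences, valid at every position:

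$$\mathtt X^{\alpha+\beta}\psi\ \equiv\ \mathtt X^\alpha\mathtt X^\beta\psi, \tag{2}$$

$$\psi\,\mathtt U^{\alpha+\beta}\chi\ \equiv\ (\psi\,\mathtt U^\alpha\chi)\vee\big(\mathtt G^\alpha\psi\wedge\mathtt X^\alpha(\psi\,\mathtt U^\beta\chi)\big). \tag{3}$$

Call a formula *basic* if all its indices are powers of $\omega$.

**Lemma 1** *Every formula can be transformed into an equivalent basic formula, in polynomial time for the unary encoding and in exponential time for the binary encoding.*

See Appendix A for the proof. This is the only step of the upper bounds at which the two encodings differ.

## 3. Block-based Approach

In this section, $k\geq 1$, $\lambda=\omega^{k-1}$, and $\phi$ is a basic formula of LTL($\omega^k$).

*3.1. Evaluation Inside a Block*

Every position is uniquely of the form $\lambda j+x$ with $j<\omega$ and $x<\lambda$. A model $\sigma$ is therefore a concatenation $w_0w_1\cdots$ of *blocks*, where $w_j(x)=\sigma(\lambda j+x)$. Each block is a model for LTL($\lambda$).

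Call an operator *local* if it belongs to LTL($\lambda$). The local operators are the Boolean connectives, $\mathtt X^\alpha$ with $\alpha<\lambda$, and $\mathtt U^\beta$ with $\beta\leq\lambda$. By (1), they inspect only positions of the current block. The only other operators that can occur in $\phi$ are $\mathtt X^\lambda$ and $\mathtt U^{\omega^k}$.

A formula $u=\psi\,\mathtt U^{\omega^k}\chi$ is called a *long until*, and we put $u^-=\psi\,\mathtt U^\lambda\chi$. Let $C$ consist of the subformulae of $\phi$, together with $u^-$ for each long until $u$ among them. Order $C$ linearly by height of the syntax tree, putting long untils last among formulae of equal height. Then every formula comes after its proper subformulae, and $u$ comes after $u^-$.

**Definition 1 (Substitution)** *Let $T\subseteq C$. Write $T(\psi)$ for the constant $\top$ if $\psi\in T$, and for $\bot$ otherwise. For $\psi\in C$, the basic LTL($\lambda$) formula $\psi[T]$ is defined as follows. The operation $[T]$ fixes atoms and $\top$, commutes with local operators, and satisfies*

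$$(\mathtt X^\lambda\psi)[T]=T(\psi),\qquad\qquad u[T]=u^-[T]\vee\big(\mathtt G^\lambda(\psi[T])\wedge T(u)\big)\quad\text{for } u=\psi\,\mathtt U^{\omega^k}\chi.$$

The set $T$ is meant to describe the first position of the next block.

*Example.* Let $k=2$ and $\phi=\mathtt G^\omega(p\Rightarrow\mathtt X^\omega q)$. Then $\phi[T]$ is equivalent to $\top$ if $q\in T$, and to $\mathtt G^\omega\neg p$ otherwise.

The definition immediately gives the following property.

**(dep)** The formula $\psi[T]$ depends only on which formulae earlier than $\psi$ belong to $T$ and, when $\psi$ is a long until, on $T(\psi)$.

Given a model $\sigma=w_0w_1\cdots$, define its *types* by $T_j=\{\psi\in C:\sigma,\lambda j\models\psi\}$.

**Lemma 2** *For all $\psi\in C$, $j<\omega$ and $x<\lambda$,*

$$\sigma,\lambda j+x\models\psi\quad\text{iff}\quad w_j,x\models\psi[T_{j+1}].$$

**Proof.** We use induction along the order of $C$. Atoms and $\top$ are clear, and local operators preserve the equivalence because they stay in the block. By (1), $\lambda j+x+\lambda=\lambda(j+1)$. Hence, for every $\psi\in C$, the formula $\mathtt X^\lambda\psi$ holds at $\lambda j+x$ iff $\psi\in T_{j+1}$. This settles the operator $\mathtt X^\lambda$.

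Let $u=\psi\,\mathtt U^{\omega^k}\chi$. Since $\lambda+\omega^k=\omega^k$, equivalence (3) gives

$$u\equiv u^-\vee(\mathtt G^\lambda\psi\wedge\mathtt X^\lambda u).$$

The induction hypothesis applies to $u^-$ and $\psi$, the operator $\mathtt G^\lambda$ is built from local operators, and $\mathtt X^\lambda u$ has the value $T_{j+1}(u)$, as just shown. $\square$

*3.2. Fair Labellings*

**Definition 2 (Fair Labelling)** *A labelling of $\sigma=w_0w_1\cdots$ is a sequence $S_0,S_1,\ldots$ of subsets of $C$ such that*

$$S_j=\{\psi\in C: w_j,0\models\psi[S_{j+1}]\}\qquad\text{for all } j.$$

*A long until $u$ is pending in a set $S$ if $u\in S$ and $u^-\notin S$. A sequence of sets is fair if no long until is pending in all but finitely many of them.*

**Lemma 3** *The sequence of types of $\sigma$ is the unique fair labelling of $\sigma$.*

**Proof.** By Lemma 2, $(T_j)$ is a labelling. If a long until $u=\psi\,\mathtt U^{\omega^k}\chi$ belongs to $T_j$, then the position of $\chi$ that witnesses it lies in some block $j'\geq j$. The same position witnesses $u^-\in T_{j'}$. So $(T_j)$ is fair.

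Suppose that $(S_j)$ is a different fair labelling. Let $u$ be the earliest formula of $C$ such that $S_j(u)\neq T_j(u)$ for some $j$, and fix such a $j$. Then $u[S_{j+1}]$ and $u[T_{j+1}]$ have different truth values at $w_j,0$. By (dep) and the choice of $u$, the formula $u$ is a long until, and these two formulae are

$$A\vee(B\wedge S_{j+1}(u))\qquad\text{and}\qquad A\vee(B\wedge T_{j+1}(u)),$$

with the same $A=u^-[S_{j+1}]=u^-[T_{j+1}]$ and the same $B$. Their values can differ only if $A$ is false and $B$ is true at $w_j,0$. Therefore

$$u^-\notin S_j,\qquad u^-\notin T_j,\qquad S_{j+1}(u)=S_j(u),\qquad T_{j+1}(u)=T_j(u).$$

The two labellings thus disagree on $u$ at $j+1$ too, and the argument repeats. In the labelling that contains $u$ at index $j$, the formula $u$ is pending at every index from $j$ on. This contradicts fairness. $\square$

*3.3. Graph Construction*

Consider the graph whose vertices are the subsets of $C$, with an edge $S\to T$ iff the formula

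$$\theta_{S,T}=\bigwedge_{\psi\in S}\psi[T]\ \wedge\bigwedge_{\psi\in C\setminus S}\neg(\psi[T])$$

is satisfiable in LTL($\lambda$).

**Proposition 1** *The formula $\phi$ is satisfiable iff this graph has a fair infinite path $S_0\to S_1\to\cdots$ with $\phi\in S_0$.*

**Proof.** A sequence $(S_j)$ is a labelling of $w_0w_1\cdots$ exactly when $w_j,0\models\theta_{S_j,S_{j+1}}$ for all $j$. By Lemma 3, the types of a model of $\phi$ therefore form a path as required.

Conversely, given such a path, choose a model $w_j$ of each $\theta_{S_j,S_{j+1}}$ and let $\sigma=w_0w_1\cdots$. The path is a fair labelling of $\sigma$, so it is the sequence of types by Lemma 3. Since $\phi\in S_0$, we get $\sigma,0\models\phi$. $\square$

## 4. Computational Complexity

*4.1. Hardness*

A single encoding of Turing machines, given in Appendix B, yields all the lower bounds.

**Lemma 4** *For every $k\geq1$, satisfiability and model-checking for LTL($\omega^k$) are PSPACE-hard with the unary encoding and EXPSPACE-hard with the binary encoding. This holds for explicit and for succinct automata.*

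*4.2. A Polynomial-space Algorithm*

Savitch's theorem [10] states that $\mathrm{NSPACE}(s)\subseteq\mathrm{DSPACE}(s^2)$ for every space-constructible $s(n)\geq\log n$.

**Proposition 2** *For every $k\geq0$, satisfiability of basic LTL($\omega^k$) formulae is in PSPACE.*

**Proof.** We use induction on $k$. For $k=0$, the only temporal operator in a basic formula is $\mathtt U^1$, and $\psi\,\mathtt U^1\chi\equiv\chi$. So it suffices to try all valuations.

Let $k\geq1$. The set $C$ has at most $2|\phi|$ elements, and each contributes a bounded number of subformulae to $\theta_{S,T}$. Hence $\theta_{S,T}$ is a basic LTL($\omega^{k-1}$) formula of size $\mathcal O(|\phi|)$, computable in polynomial time. By the induction hypothesis, an edge can be tested in polynomial space.

A fair path from $S_0$ exists iff $S_0$ reaches a vertex $R$ lying on a non-empty closed walk that visits, for each long until, a vertex where it is not pending. Indeed, repeating such a walk gives a fair path. Conversely, a fair path visits some $R$ infinitely often, and two sufficiently distant visits enclose such a walk.

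A nondeterministic machine guesses $S_0\ni\phi$, the path to $R$ and the closed walk, one edge at a time. It stores $R$, the current edge, and the set of long untils that have been pending throughout the walk so far. It may accept when it is back at $R$ and this set is empty. This takes polynomial space, and Savitch's theorem completes the induction. $\square$

*4.3. Optimal Upper Bounds*

Model-checking reduces to satisfiability because the logic can describe accepting runs. The formula that does so is written out in Appendix C.

**Lemma 5** *Let $k\geq1$. From an explicit or succinct automaton $\mathcal A$ and a formula $\phi$, one can compute in polynomial time a basic formula $\rho$ such that $\mathcal A$ accepts a model of $\phi$ iff $\rho\wedge\phi$ is satisfiable.*

**Theorem 1 (Demri and Nowak [1])** *For every $k\geq1$, satisfiability and model-checking for LTL($\omega^k$) are PSPACE-complete with integers in unary and EXPSPACE-complete with integers in binary. For model-checking, the automaton may be explicit or succinct.*

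**Proof.** Lemma 4 gives hardness. By Lemmas 5 and 1, both problems reduce to satisfiability of a basic formula, in polynomial time in the unary case and in exponential time in the binary case. Proposition 2 decides that formula in space polynomial in its size. $\square$

Since both classes are closed under complement, the same results hold for the universal version of model-checking.

## 5. Concluding Remarks

The passage from $\omega^{k-1}$ to $\omega^k$ uses the same tableau as the passage from propositional logic to LTL, with blocks in place of letters. The only additional ingredient is the identity $x+\lambda=\lambda$, which makes $\mathtt X^\lambda\psi$ constant on each block.

The argument relies on two features of LTL($\omega^k$): all operators look to the future, and $k$ is finite. It therefore does not reprove the results of [2] on Since or on arbitrary countable ordinals. It would be interesting to know whether those have an equally direct proof.

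## References

1. S. Demri and D. Nowak. Reasoning about transfinite sequences. *International Journal of Foundations of Computer Science*, 18(1):87–112, 2007. arXiv:cs/0505073.
2. S. Demri and A. Rabinovich. The complexity of linear-time temporal logic over the class of ordinals. *Logical Methods in Computer Science*, 6(4:9), 2010.
3. J. Esparza, J. Křetínský and S. Sickert. One theorem to rule them all: a unified translation of LTL into $\omega$-automata. In *LICS*, 2018.
4. M. Finger and D. M. Gabbay. Adding a temporal dimension to a logic system. *Journal of Logic, Language and Information*, 1(3):203–233, 1992.
5. M. Franceschet and A. Montanari. Temporalized logics and automata for time granularity. *Theory and Practice of Logic Programming*, 4, 2004.
6. B. Marinković, Z. Ognjanović, D. Doder and A. Perović. A propositional linear time logic with time flow isomorphic to $\omega^2$. *Journal of Applied Logic*, 12:208–229, 2014.
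7. A. Rabinovich. Temporal logics over linear time domains are in PSPACE. *Information and Computation*, 210:40–67, 2012.
8. M. Reynolds. The complexity of the temporal logic with "until" over general linear time. *Journal of Computer and System Sciences*, 66(2):393–426, 2003.
9. J. G. Rosenstein. *Linear Orderings*. Academic Press, 1982.
10. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences*, 4(2):177–192, 1970.
11. I. B. Shapirovsky. Satisfiability problems on sums of Kripke frames. arXiv:2012.15347.
12. A. P. Sistla and E. M. Clarke. The complexity of propositional linear temporal logics. *Journal of the ACM*, 32(3):733–749, 1985.
13. M. Y. Vardi and P. Wolper. Reasoning about infinite computations. *Information and Computation*, 115(1):1–37, 1994.

## Appendix A: Proof of Lemma 1

Treat the operators from the innermost outwards. Replace $\mathtt X^0\psi$ by $\psi$ and $\psi\,\mathtt U^0\chi$ by $\bot$. Any other index is a sum of $m$ powers of $\omega$, where $m$ is the sum of its coefficients. If $m\geq2$, all these powers are below $\omega^k$. Split them off from the left by $m-1$ applications of (2) or (3). Since the arguments $\psi$ and $\chi$ are shared, this adds $\mathcal O(m)$ subformulae. The number $m$ is at most the length of the input in the unary case, and at most exponential in it in the binary case. $\square$

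## Appendix B: Proof of Lemma 4

Take a deterministic one-tape machine working in polynomial (resp. exponential) space, and an input of length $n\geq1$. Choose $N\geq n+2$ larger than the space bound, with $N$ polynomial in $n$ (resp. $2$ to the power of a polynomial in $n$).

Write each configuration as a word of length $N$ over a fixed alphabet $\Gamma$. The word consists of a separator $\#$ followed by the tape, with the state attached to the scanned cell. Concatenate the successive configurations, repeating a halting one forever, to obtain $c\in\Gamma^\omega$. This word begins with $a_0\cdots a_n\,\flat^{\,N-n-1}\,\#$, where $\flat$ is the blank and $a_0\cdots a_n$ is the separator followed by the input, with the initial state attached.

The next content of a cell is determined by that cell and its two neighbors. So there is a fixed map $f:\Gamma^3\to\Gamma$ with

$$c(x+N+1)=f\big(c(x),c(x+1),c(x+2)\big)\qquad\text{for all }x<\omega.$$

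This recurrence and the first $N+1$ letters determine $c$.

Regard the letters of $\Gamma$ as atoms, and identify each with the corresponding singleton. Let $\mathit{acc}$ be the disjunction of the letters that carry an accepting state, and let $\phi$ be

$$\bigwedge_{j\leq n}\mathtt X^ja_j\ \wedge\ \mathtt X^{n+1}\mathtt G^{N-n-1}\flat\ \wedge\ \mathtt X^N\#\ \wedge\ \mathtt G^\omega\!\!\bigwedge_{a,b,d\in\Gamma}\!\!\big(a\wedge\mathtt X^1b\wedge\mathtt X^2d\Rightarrow\mathtt X^{N+1}f(a,b,d)\big)\ \wedge\ \mathtt F^\omega\mathit{acc}.$$

With the unary (resp. binary) encoding, $\phi$ is computable in polynomial time. A word of $\Gamma^{\omega^k}$ satisfies $\phi$ iff it begins with $c$ and the machine accepts.

For satisfiability, add a conjunct stating under $\mathtt G^{\omega^k}$ that exactly one atom of $\Gamma$ holds.

For model-checking, use the automaton with states $0,\ldots,k$, initial state $0$, final state $k$, transitions $\langle i,a,0\rangle$ for $i<k$ and $a\in\Gamma$, and limit transitions $\langle\{0,\ldots,i-1\},i\rangle$ for $1\leq i\leq k$. It accepts every word of $\Gamma^{\omega^k}$, by the run with $r(0)=0$ and $r(x+\omega^i)=i$.

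In the succinct case, take $l(i)=i$ and the tuples $\langle\{i-1\},i\rangle$, which allow the same run. The restrictions of [1] are met: the final state has level $k$, one-step transitions lead from a level below $k$ to level $0$, and each tuple has a single set $P_0$, whose level is one less than that of the target. $\square$

## Appendix C: Proof of Lemma 5

Regard the states of $\mathcal A$ as fresh atoms. For each state $q$, we can compute in polynomial time a Boolean formula $e_q$ over $Q$ that is true under the valuation $P\subseteq Q$ iff $\langle P,q\rangle\in E$. For an explicit list and for a tuple $\langle P_0,\ldots,P_m,q\rangle$, take respectively

$$\bigvee_{\langle P,q\rangle\in E}\Big(\bigwedge_{s\in P}s\wedge\bigwedge_{s\in Q\setminus P}\neg s\Big)\qquad\text{and}\qquad\bigwedge_{i\leq m}\ \bigvee_{s\in P_i}s\ \wedge\bigwedge_{l(s)\geq l(q)}\neg s.$$

If $q$ has no tuple in the succinct case, take $\bot$.

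For $1\leq i\leq k$, obtain $e_q^i$ from $e_q$ by replacing each atom $s$ with $\mathtt G^{\omega^i}\mathtt F^{\omega^i}s$. By (1), $y+\omega^i=x+\omega^i$ whenever $x\leq y<x+\omega^i$. So $\mathtt G^{\omega^i}\mathtt F^{\omega^i}s$ holds at $x$ iff $s$ holds cofinally below $x+\omega^i$.

Let $V$ be the set of atoms occurring in $\phi$ or in a letter of $\Sigma$. For $a\in\Sigma$, put $\hat a=\bigwedge_{p\in a}p\wedge\bigwedge_{p\in V\setminus a}\neg p$. Writing $\mathtt G$ for $\mathtt G^{\omega^k}$, let $\rho$ be the conjunction of

1. $\mathtt G\bigwedge_{q\neq q'}\neg(q\wedge q')$,
2. $\mathtt G\bigvee_{\langle q,a,q'\rangle\in\delta}(q\wedge\hat a\wedge\mathtt X^1q')$,
3. $\bigvee_{q\in I}q$,
4. $\bigwedge_{1\leq i<k}\mathtt G\bigvee_{q\in Q}(e^i_q\wedge\mathtt X^{\omega^i}q)$,
5. $\bigvee_{q\in F}e_q^k$.

The first two conjuncts say that each position $x$ carries exactly one state $r(x)$, that its atoms from $V$ form a letter of $\Sigma$, and that the one-step transitions are respected. The third says that $r(0)\in I$. The fourth says that a limit transition is taken at every $x+\omega^i$ with $1\leq i<k$, that is, at every limit ordinal below $\omega^k$. The fifth says that a last limit transition leads to a final state.

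Hence the models of $\rho$, restricted to $V$, are exactly the $\omega^k$-sequences accepted by $\mathcal A$. Since $\phi$ mentions only atoms of $V$, the lemma follows. $\square$
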